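# Analytic norms on C\*-algebras and on $c_0$-saturated spaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper answers two questions about the existence of analytic norms. Complex spaces are regarded throughout as real Banach spaces, and an *analytic norm* on $X$ means an equivalent norm which is real analytic on $X\setminus\{0\}$. The basic examples are of two kinds. There are the spaces $L_p$ with $p$ even, where a power of the norm is a polynomial. There are also the separable *polyhedral* spaces, those in which every finite-dimensional section of the unit ball is a polytope; these have analytic norms by a theorem of Deville, Fonf and Hájek [6].

The space $\mathcal K(\ell_2)$ of compact operators contains both $c_0$ and $\ell_2$, so neither construction applies to it, and it has been asked whether it has an analytic norm (see [10]). We show that it does. More generally, a C\*-algebra has an analytic norm if and only if its dual is separable (Theorem 1). The commutative case is due to Hájek [11], who proved that $\mathcal C(K)$ has an analytic norm exactly when $K$ is countable. Neither implication reduces to that case. The algebras in question need not be isomorphically polyhedral, and a non-separable scattered C\*-algebra may have only separable commutative subalgebras [1].

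The second question comes from the work of Hájek and Troyanski [14]. By a theorem of Deville [4], an infinite-dimensional space with an analytic norm either contains $\ell_p$ for some even $p$, or is *$c_0$-saturated*, meaning that each of its infinite-dimensional closed subspaces contains $c_0$. In the second case, must a separable space be isomorphically polyhedral? It is shown in [14] that this is so for Orlicz sequence spaces, and whenever all polynomials on the space are weakly sequentially continuous. In particular, Leung's non-polyhedral $c_0$-saturated Orlicz space [16] has no analytic norm. In Theorem 2 we show that the general answer is negative, even for spaces with an unconditional basis.

Both constructions proceed by finding a norm which is the *attained* maximum of countably many seminorms built from linear functionals and Hilbert norms.

We refer to [7] for Asplund spaces, to [2] for C\*-algebras, and to [13] for analytic mappings between Banach spaces. Of analytic mappings we need the identity theorem, the implicit function theorem, and the fact that locally uniform limits of holomorphic functions are holomorphic.

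## A criterion for the existence of an analytic norm

Let $X$ be a Banach space. We call a seminorm $q$ on $X$ *simple* if
$$q(x)=|f(x)|+\|Sx\|,$$
where $f\in X^*$ and $S$ is a bounded linear operator from $X$ into a real Hilbert space. We write $\mathcal E(X)$ for the set of seminorms which are uniform limits, on the unit ball, of finite maxima of simple seminorms. This set is stable under finite maxima and positive multiples.

**Lemma 1.** *Let $r$ be a continuous seminorm on $X$ whose kernel has finite codimension. Let $V$ be a finite-dimensional normed space, $H$ a Hilbert space, and $\Lambda:X\to\mathcal L(V,H)$ a bounded linear map. Then $x\mapsto r(x)+\|\Lambda x\|$ is in $\mathcal E(X)$.*

*Proof.* The set $C=\{f\in X^*:|f|\le r\}$ is norm compact. Our seminorm is the supremum of the simple seminorms $|f(x)|+\|(\Lambda x)v\|$ over $(f,v)\in C\times B_V$. These depend continuously on $(f,v)$, uniformly for $x\in B_X$, so it suffices to take finite nets in $C\times B_V$. ∎

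The following proposition adapts the method of [6], in which high even powers of linear functionals are summed.

**Proposition 1.** *Let $N$ be an equivalent norm on $X$, and let $p_1,p_2,\dots\in\mathcal E(X)$ satisfy*
$$N(x)=\max_j p_j(x)\qquad(x\in X),$$
*the maximum being attained for every $x$. Then for each $\epsilon>0$ there is an analytic norm $\rho$ with $N\le\rho\le(1+\epsilon)N$.*

*Proof.* Take $\eta>0$ with $(1+\eta)(1+3\eta)\le1+\epsilon$ and put $\eta_j=2^{-j}\eta$. Choose a finite maximum $p_j'$ of simple seminorms such that
$$|p_j'-(1+2\eta_j)p_j|\le\eta_jN.$$
Then $p_j'\le(1+3\eta_j)N$, and $p'_j(x)\ge(1+\eta_j)N(x)$ whenever $p_j(x)=N(x)$.

List the simple seminorms occurring in $p_1',p_2',\dots$, in that order, as $q_l=|f_l|+\|S_l\,\cdot\|$ for $l\ge1$. We have $q_l\le(1+\delta_l)N$, where $0<\delta_l\le3\eta$ and $\delta_l\to0$. If $N_1=\sup_lq_l$, then
$$\limsup_lq_l(x)\le N(x)<N_1(x)\le(1+3\eta)N(x)\qquad(x\ne0).$$
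In particular the supremum defining $N_1(x)$ is attained.

Choose $k$ so large that $2\sum_{l\ge1}(1+\eta)^{-2(k+l)}\le1$. Put $m_l=2(k+l)$ and
$$\Phi_l(x)=\big(f_l(x)+\|S_lx\|\big)^{m_l}+\big(f_l(x)-\|S_lx\|\big)^{m_l}
=2\sum_{j=0}^{m_l/2}\binom{m_l}{2j}f_l(x)^{m_l-2j}\,\|S_lx\|^{2j}.$$
This is a continuous homogeneous polynomial, with $q_l^{m_l}\le\Phi_l\le2q_l^{m_l}$. It is convex, because $(t+s)^{m_l}+(t-s)^{m_l}$ is convex in $(t,s)$ and non-decreasing in $s\ge0$.

At a point $x+iy$ of the complexification of $X$, the complex extensions of $f_l$ and $\|S_l\,\cdot\|^2$ have moduli at most $|f_l(x)|+|f_l(y)|$ and $(\|S_lx\|+\|S_ly\|)^2$ respectively. Hence the extension of $\Phi_l$ satisfies
$$|\Phi_l(x+iy)|\le2\big(q_l(x)+q_l(y)\big)^{m_l}\le2\big[(1+\delta_l)(N(x)+N(y))\big]^{m_l}.$$
Thus $\sum_l\Phi_l$ converges uniformly on $\{x+iy:N(x)+N(y)\le\theta\}$ for every $\theta<1$. Its sum $\Phi$ is therefore analytic, as well as convex and even, on $U=\{x\in X:N(x)<1\}$.

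Let $x\ne0$. The function $t\mapsto\Phi(tx)$ is continuous and strictly increasing on $[0,1/N(x))$. It is at least $1$ at $t=1/N_1(x)$, which lies in this interval. By the choice of $k$ it is at most $1$ at $t=1/((1+\eta)N_1(x))$. So there is a unique $\rho(x)>N(x)$ with $\Phi(x/\rho(x))=1$, and $N_1\le\rho\le(1+\eta)N_1$.

The function $\rho$ is the Minkowski functional of the symmetric convex set $\{y\in U:\Phi(y)\le1\}$, so it is an equivalent norm. At $y=x/\rho(x)$, convexity gives $D\Phi(y)y\ge\Phi(y)=1$. The implicit function theorem now shows that $\rho$ is analytic on $X\setminus\{0\}$. ∎

We shall verify attainment by means of a trivial observation: a convergent real sequence attains its supremum provided that some term is greater than or equal to its limit.

## Composition series of scattered C\*-algebras

A C\*-algebra $A$ is *scattered* if it has no C\*-subalgebra isomorphic to $\mathcal C_0((0,1])$. Since that space is separable with non-separable dual, a C\*-algebra which is an Asplund space is scattered. We use two known results.

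1. A scattered C\*-algebra has an increasing family of closed two-sided ideals $(J_\alpha)_{\alpha\le\lambda}$ with $J_0=0$ and $J_\lambda=A$, such that $J_\beta=\overline{\bigcup_{\alpha<\beta}J_\alpha}$ for limit $\beta$, and each $J_{\alpha+1}/J_\alpha$ is isomorphic to $\mathcal K(H_\alpha)$ for a non-zero Hilbert space $H_\alpha$ ([15]; see [9, Theorem 1.4]).
2. A separable scattered C\*-algebra is AF, that is, the closure of the union of an increasing sequence of finite-dimensional C\*-subalgebras [17]. In particular it has an increasing approximate unit consisting of projections.

We fix a series as in (1). The homomorphism $J_{\alpha+1}\to\mathcal K(H_\alpha)$ extends uniquely to a representation $\pi_\alpha$ of $A$ on $H_\alpha$. We put $d_\alpha(a)=\operatorname{dist}(a,J_\alpha)$, and write $\|T\|_e$ for the distance from an operator $T$ to the compact operators. The function $\alpha\mapsto d_\alpha(a)$ is continuous and non-increasing, with $d_0(a)=\|a\|$ and $d_\lambda(a)=0$.

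**Lemma 2.** *For $a\in A$ and $\alpha<\lambda$,*
$$d_\alpha(a)=\max\{\|\pi_\alpha(a)\|,\,d_{\alpha+1}(a)\},\qquad\|\pi_\alpha(a)\|_e\le d_{\alpha+1}(a).$$
*If $d_\beta(a)>0$, there is $\gamma$ with $\beta\le\gamma<\lambda$ and $\|\pi_\gamma(a)\|=d_\beta(a)$.*

*Proof.* Since $\ker\pi_\alpha\cap J_{\alpha+1}=J_\alpha$, the natural homomorphism from $A/J_\alpha$ to $\pi_\alpha(A)\oplus A/J_{\alpha+1}$ is injective, hence isometric. This gives the equality. The inequality holds because $\pi_\alpha(J_{\alpha+1})=\mathcal K(H_\alpha)$. Finally, by continuity there is a largest $\gamma$ with $d_\gamma(a)=d_\beta(a)$. We have $\gamma<\lambda$ and $d_{\gamma+1}(a)<d_\gamma(a)$, so the equality gives the last assertion. ∎

**Lemma 3.** *Suppose that $A$ is separable, and let $\alpha<\lambda$ and $\eta>0$. There are seminorms $p_n\in\mathcal E(A)$ such that*
$$\|\pi_\alpha(a)\|\le\sup_np_n(a)\le(1+\eta)\|\pi_\alpha(a)\|\qquad(a\in A),$$
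*and the supremum is attained whenever $\|\pi_\alpha(a)\|>\|\pi_\alpha(a)\|_e$.*

*Proof.* Write $\mathcal K=\mathcal K(H_\alpha)$ and $\pi_\alpha(A)=\overline{\bigcup_nB_n}$, where $(B_n)$ is an increasing sequence of finite-dimensional C\*-algebras. Since $\mathcal K$ is a closed ideal of $\pi_\alpha(A)$, the union of the $\mathcal K\cap B_n$ is dense in $\mathcal K$ [2, Section III.4].

Let $P_n$ be the unit of $\mathcal K\cap B_n$, taken to be $0$ if this ideal is zero. It is a finite-rank projection which is central in $B_n$. Consequently $P_n$ increases strongly to the identity, and $\|P_nT-TP_n\|\to0$ for each $T\in\pi_\alpha(A)$. Put $Q_n=1-P_n$ and, for $T=\pi_\alpha(a)$, set
$$s_n=\|P_nTP_n\|,\qquad t_n=\|Q_nTQ_n\|,\qquad c_n=\max\{\|Q_nTP_n\|,\|Q_nT^*P_n\|\}.$$
Then $s_n\to\|T\|$, $t_n\to\|T\|_e$ and $c_n\to0$. We define
$$p_n(a)=s_n+\eta c_n.$$
This is the maximum of two seminorms of the kind in Lemma 1, with $V=P_nH_\alpha$, so $p_n\in\mathcal E(A)$. Also $p_n(a)\le(1+\eta)\|T\|$ and $p_n(a)\to\|T\|$.

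Now let $\|T\|>\|T\|_e$. Decomposing $T$ into four blocks, we obtain, for large $n$,
$$\|T\|\le\left\|\begin{pmatrix}s_n&c_n\\c_n&t_n\end{pmatrix}\right\|
=\frac{s_n+t_n}2+\sqrt{\Big(\frac{s_n-t_n}2\Big)^2+c_n^2}\le s_n+\frac{c_n^2}{s_n-t_n}.$$
Since $c_n/(s_n-t_n)\to0$, we eventually have $p_n(a)\ge\|T\|$. So the supremum is attained. ∎

## Analytic norms on C\*-algebras

**Theorem 1.** *For a C\*-algebra $A$ the following are equivalent:*

1. *$A$ admits an analytic norm;*
2. *$A^*$ is separable;*
3. *for each $\epsilon>0$ there is an analytic norm $\rho$ on $A$ with $\|a\|\le\rho(a)\le(1+\epsilon)\|a\|$ for all $a$.*

*In particular, $\mathcal K(\ell_2)$ admits an analytic norm.*

Since (3) trivially implies (1), there are two implications to prove. We begin by assuming (2). Then $A$ is separable and scattered, and the length $\lambda$ of its composition series is countable.

We combine the seminorms of Lemma 3 using multiplicative weights, chosen so that the gain at each later level absorbs the errors made at earlier ones. This is a version, for ideals, of the product weights used by Hájek and Haydon [12] on $\sigma$-discrete compact spaces. Choose $\eta_\alpha>0$ for $\alpha<\lambda$ with $\prod_{\alpha<\lambda}(1+\eta_\alpha)^2<1+\epsilon$, and put
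$$w_\beta=\prod_{\alpha<\beta}(1+\eta_\alpha)^2\qquad(\beta\le\lambda).$$
Let $p_{\alpha,n}$ be the seminorms given by Lemma 3 for $\alpha$ and $\eta_\alpha$, and define
$$N_\alpha(a)=w_\alpha\sup_np_{\alpha,n}(a),\qquad N(a)=\sup_{\alpha<\lambda}N_\alpha(a).$$
Lemmas 2 and 3 give two facts.

(i) For all $\alpha<\lambda$, we have $N_\alpha(a)\le w_\alpha(1+\eta_\alpha)\|\pi_\alpha(a)\|\le w_{\alpha+1}d_\alpha(a)$.

(ii) If $d_\beta(a)>0$, then $N_\gamma(a)\ge w_\beta d_\beta(a)$ for some $\gamma<\lambda$.

In particular $\|a\|\le N(a)\le w_\lambda\|a\|$.

Fix $a\ne0$. We claim that $N(a)=N_\alpha(a)$ for some $\alpha$. If not, there is a strictly increasing sequence $(\alpha_k)$ with $N_{\alpha_k}(a)\to N(a)$. Let $\beta=\sup_k\alpha_k\le\lambda$. By (i) and continuity, $0<N(a)\le w_\beta d_\beta(a)$. By (ii) the supremum is then attained after all, which proves the claim.

For such an $\alpha$ we must have $\|\pi_\alpha(a)\|>d_{\alpha+1}(a)$. Otherwise (i) and (ii) would give
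$$0<N(a)\le w_\alpha(1+\eta_\alpha)d_{\alpha+1}(a)<w_{\alpha+1}d_{\alpha+1}(a)\le N(a).$$
Thus $\|\pi_\alpha(a)\|>\|\pi_\alpha(a)\|_e$ by Lemma 2, and Lemma 3 yields an $n$ with $N(a)=w_\alpha p_{\alpha,n}(a)$. Hence $N$ is the attained maximum of countably many members of $\mathcal E(A)$. Since $w_\lambda<1+\epsilon$, Proposition 1 gives (3).

For the remaining implication we need a lemma about multilinear maps.

**Lemma 4.** *Let $B$ be a C\*-algebra which is an Asplund space. Suppose that $B$ is the union of an increasing family $(I_\alpha)_{\alpha<\omega_1}$ of separable closed ideals, with $I_\delta=\overline{\bigcup_{\alpha<\delta}I_\alpha}$ for limit $\delta$. Then every bounded complex multilinear map $M:B^n\to B^*$ has separable range.*

*Proof.* Let $z_\alpha$ be the central projection of $B^{**}$ with $I_\alpha^{**}=z_\alpha B^{**}$, and let $L_\alpha=z_\alpha B^*$. This closed subspace is isometric to $I_\alpha^*$, and so is separable. For $\phi\in B^*$ we have
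$$\|\phi\|=\|\phi|_{I_\alpha}\|+\|(1-z_\alpha)\phi\|.$$
For large $\alpha$ the first term on the right equals $\|\phi\|$, and then $\phi\in L_\alpha$. So a subset of $B^*$ is separable exactly when it lies in some $L_\alpha$.

We argue by induction on $n$, the case $n=0$ of a single functional being trivial. Let $n\ge1$ and put
$$R_\alpha=\{M(x_1,\dots,x_n):x_i\in I_\alpha\text{ for at least one }i\}.$$
By fixing one variable in a countable dense subset of $I_\alpha$ and using the inductive hypothesis, we see that $R_\alpha$ is separable. Thus $R_\alpha\subseteq L_{h(\alpha)}$ for some $h(\alpha)<\omega_1$. The set $C$ of countable limit ordinals closed under $h$ is unbounded, and by continuity
$$R_\delta\subseteq L_\delta\qquad(\delta\in C).$$

Suppose that the range of $M$ is not separable. The norms of the multilinear maps $(1-z_\alpha)M$ then form a positive non-increasing function on $\omega_1$, so they all exceed some $s>0$. We shall construct elements $x_0^k,\dots,x_n^k$ of $B$, for $k=1,2,\dots$, such that
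$$|\langle M(x_1^k,\dots,x_n^k),x_0^k\rangle|>s,\qquad\sup_{|t_l|\le1}\Big\|\sum_{l\le k}t_lx_i^l\Big\|<2\quad(0\le i\le n),\tag{$*$}$$
where the $t_l$ are complex.

Given the elements with upper index less than $k$, choose $\delta\in C$ such that all of them lie in $I_\delta$. Choose $a_0,\dots,a_n$ in the unit ball of $B$ with
$$|\langle M(a_1,\dots,a_n),(1-z_\delta)a_0\rangle|>s.$$
Let $(e_m)$ be an increasing approximate unit of projections for $I_\delta$, and write $a_{i,m}=(1-e_m)a_i(1-e_m)\in B$. For $u\in I_\delta$ and $|t|\le1$,
$$\|u+ta_{i,m}\|\le\|u-e_mue_m\|+\max\{\|u\|,1\}.$$
The first term on the right tends to zero uniformly for $u$ in compact sets. So the second condition in $(*)$ holds with $x_i^k=a_{i,m}$ for any sufficiently large $m$.

We fix such a choice for $1\le i\le n$. Since $x_i^k-a_i\in I_\delta$, multilinearity gives
$$M(x_1^k,\dots,x_n^k)-M(a_1,\dots,a_n)\in\operatorname{span}R_\delta\subseteq L_\delta.$$
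Hence $|\langle M(x_1^k,\dots,x_n^k),(1-z_\delta)a_0\rangle|>s$. Now $e_m\to z_\delta$ strongly, so $a_{0,m}\to(1-z_\delta)a_0$ in the weak\* topology of $B^{**}$. Taking $x_0^k=a_{0,m}$, for a new and sufficiently large $m$, completes the step.

After multiplying each $x_0^k$ by a scalar of modulus one, we may assume that the pairings in $(*)$ are positive. Let $\varepsilon_{ik}$, for $1\le i\le n$ and $k\le K$, be independent random signs. Put $\varepsilon_{0k}=\prod_{i=1}^n\varepsilon_{ik}$ and $y_i=\sum_{k\le K}\varepsilon_{ik}x_i^k$ for $0\le i\le n$. Only the diagonal terms survive when we take expectations, so
$$Ks<\sum_{k\le K}\langle M(x_1^k,\dots,x_n^k),x_0^k\rangle=\mathbb E\,\langle M(y_1,\dots,y_n),y_0\rangle\le2^{n+1}\|M\|.$$
This is impossible for large $K$. ∎

Now assume (1). Then $A$ is an Asplund space, hence scattered, and it is enough to prove that $A$ is separable. Suppose not, and let $\beta$ be least such that $J_\beta$ is non-separable. We find a non-separable subalgebra $B$ to which Lemma 4 applies.

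If $\beta$ is a limit ordinal, then it is uncountable. It cannot exceed $\omega_1$, because a separable Banach space contains no strictly increasing $\omega_1$-sequence of closed subspaces. So $\beta=\omega_1$, and we take $B=J_{\omega_1}$ and $I_\alpha=J_\alpha$.

If $\beta=\gamma+1$, then $J_\gamma$ is separable and $H_\gamma$ is not. Thus $\mathcal K(H_\gamma)$ contains a copy of $c_0(\omega_1)$ consisting of diagonal operators. We take $B$ and $I_\alpha$ to be the inverse images in $J_{\gamma+1}$ of $c_0(\omega_1)$ and $c_0(\alpha)$.

We finish by considering Taylor coefficients, as in [11, 14]. Let $Y$ be the self-adjoint part of $B$, and let $\rho$ be the restriction to $Y$ of an analytic norm on $A$. The derivative $D\rho:Y\setminus\{0\}\to Y^*$ is analytic. Its Taylor coefficients at a fixed point are bounded real multilinear maps $Y^n\to Y^*$. These extend to complex multilinear maps $B^n\to B^*$, so by Lemma 4 they all take values in one separable closed subspace $Z$ of $Y^*$.

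The composition of $D\rho$ with the quotient map $Y^*\to Y^*/Z$ therefore vanishes on a non-empty open set. As $Y\setminus\{0\}$ is connected, it vanishes identically. Thus $Z$ contains every functional which attains its norm with respect to $\rho$, and the Bishop–Phelps theorem gives $Z=Y^*$. Hence $B$ is separable. This contradiction completes the proof of Theorem 1.

## A $c_0$-saturated space which is not polyhedral

**Theorem 2.** *There is a $c_0$-saturated Banach space with an unconditional basis which admits an analytic norm but is not isomorphic to a polyhedral space.*

Let $\mu$ be the measure on $\mathbb N=\{1,2,\dots\}$ with $\mu(\{j\})=1/j$, and write $\|\cdot\|_r$ for the norm of $L_r(\mu)$. Put $H=L_2(\mu)$ and $E=L_1(\mu)\cap L_\infty(\mu)$, with real scalars, and let
$$\|u\|_E=\max\{\|u\|_1,\|u\|_\infty\}.$$
Thus $\|u\|_r\le\|u\|_E$ for all $r\ge1$. We use the interpolation method of Davis, Figiel, Johnson and Pełczyński [3], with $c_0$ as the outer space. For $n\ge0$ and $x\in H$ let
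$$p_n(x)=\inf_{u\in E}\big(4^{-n}\|u\|_E^2+4^n\|x-u\|_2^2\big)^{1/2}.$$
Each $p_n$ is a lattice norm on $H$, and
$$2^{-n-1}\|x\|_2\le p_n(x)\le2^n\|x\|_2,\qquad p_n(u)\le2^{-n}\|u\|_E\quad(u\in E).\tag{1}$$
Our space is
$$X=\{x\in H:p_n(x)\to0\},\qquad\|x\|=\max_np_n(x).$$
It is the diagonal subspace of the $c_0$-sum of the spaces $(H,p_n)$. So it is complete, and the restrictions of members of $H^*$ are dense in $X^*$.

Let $P_k$ be multiplication by the indicator of $\{1,\dots,k\}$, and put $Q_k=1-P_k$. For $x\in X$ we have $p_n(Q_kx)\le p_n(x)$, and $p_n(Q_kx)\to0$ as $k\to\infty$ for each fixed $n$. Hence $\|Q_kx\|\to0$, and the unit vectors form a 1-unconditional basis of $X$.

**Lemma 5.** *The space $X$ admits an analytic norm.*

*Proof.* We add to each finite-dimensional part a small multiple of the norm of the tail; related perturbations appear in [5]. Define
$$p_{n,k}(x)=p_n(P_kx)+2^{-n-1}\|Q_kx\|_2.$$
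By Lemma 1, $p_{n,k}\in\mathcal E(X)$. By (1), $p_{n,k}\le2p_n$, and $p_{n,k}(x)\to p_n(x)$ as $k\to\infty$.

In the infimum defining $p_n(P_kx)$ we may restrict to vectors with $u=P_ku$. Therefore
$$p_n(x)^2\le p_n(P_kx)^2+4^n\|Q_kx\|_2^2.$$
If $x\ne0$, then $4^n\|Q_kx\|_2\le2^{-n}p_n(P_kx)$ for large $k$. For those $k$ the right-hand side above is at most $p_{n,k}(x)^2$.

So $N_n(x)=\sup_kp_{n,k}(x)$ is attained, and $p_n\le N_n\le2p_n$. Since $N_n(x)\to0$, the equivalent norm $\sup_nN_n$ is the attained maximum of the $p_{n,k}$. Proposition 1 now applies. ∎

**Lemma 6.** *The space $X$ is $c_0$-saturated.*

*Proof.* We first show that there is a constant $C$ with
$$\|x\|_r\le C\|x\|\qquad(x\in X,\ r=3/2\text{ or }3).\tag{2}$$
If $\|x\|<1$, choose $u_n$ with $\|u_n\|_E\le2^n$ and $\|x-u_n\|_2\le2^{-n}$, and put $v_n=u_{n+1}-u_n$. For either value of $r$, Hölder's inequality gives
$$\|v_n\|_r\le\|v_n\|_E^{1/3}\|v_n\|_2^{2/3}\le3\cdot2^{-n/3}.$$
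Since $x=u_0+\sum_nv_n$ pointwise, (2) follows.

By the usual perturbation argument, it suffices to find $c_0$ in the closed span of any normalized block sequence $(x_i)$. We claim that $(x_i)$ has a normalized block sequence $(y_j)$ with $\|y_j\|_2\to0$. If $\inf_i\|x_i\|_2=0$, a subsequence will do.

Otherwise $\|x_i\|_2\ge c>0$ for all $i$. From (2) and the inequality $\|x_i\|_2^2\le\|x_i\|_{3/2}\|x_i\|_3$ we obtain $\|x_i\|_{3/2}\ge c^2/C$. If $y$ is the sum of $m$ of the $x_i$, disjointness of supports gives
$$\|y\|_2\le2m^{1/2},\qquad\|y\|\ge C^{-1}\|y\|_{3/2}\ge c^2C^{-2}m^{2/3}.$$
Normalizing successive sums of increasing length proves the claim.

The sequences $(p_n(y_j))_n$ are unit vectors of $c_0$, and by (1) they tend to zero coordinatewise as $j\to\infty$. A gliding hump argument gives a subsequence for which $\sum_jp_n(y_j)\le2$ for every $n$. For this subsequence and finitely supported scalars $(t_j)$,
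$$\max_j|t_j|\le\Big\|\sum_jt_jy_j\Big\|\le2\max_j|t_j|.\qquad∎$$

The next lemma uses the two relevant properties of $\mu$: the masses of its atoms tend to zero, and its total mass is infinite.

**Lemma 7.** *Let $b:X\to\mathbb R$ have bounded support. Suppose that every point of $X$ has a norm neighbourhood on which $b$ is weakly sequentially continuous. Then $b=0$.*

*Proof.* For finite $F\subset\mathbb N$, the estimates (1) give $\|\chi_F\|\ge\frac12\mu(F)^{1/2}$. Taking the geometric mean of the two upper bounds in (1), we also have
$$\|\chi_F\|\le\mu(F)^{1/4}\qquad\text{if }\mu(F)\le1.\tag{3}$$

Call a pair $(x,t)\in X\times(0,\infty)$ *bad* if there are $\epsilon>0$ and $k\in\mathbb N$ such that
$$|b(x+\chi_F)-b(x)|\ge\epsilon$$
for all finite $F\subset(k,\infty)$ with $t\le\mu(F)<t+\epsilon$. If $b(x_0)\ne0$, then $(x_0,t_0)$ is bad for sufficiently large $t_0$, because $b$ has bounded support.

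Let $(x,t)$ be bad, with witnesses $\epsilon\le t$ and $k$. If $(x,t/2)$ is not bad, there is a finite $F\subset(k,\infty)$ with
$$t/2\le\mu(F)<(t+\epsilon)/2,\qquad|b(x+\chi_F)-b(x)|<\epsilon/2.$$
Then $(x+\chi_F,t/2)$ is bad, with witnesses $\epsilon/2$ and $\max F$. In either case there is a bad pair $(x+\chi_F,t/2)$ with $\mu(F)<t$, where $F$ may be empty.

Starting from $(x_0,t_0)$, we thus obtain bad pairs $(x_j,t_j)$ with $t_j=2^{-j}t_0$. By (3), $\|x_{j+1}-x_j\|\le t_j^{1/4}$ for large $j$, so $x_j$ converges to some $x\in X$. Let $b$ be weakly sequentially continuous on the ball of radius $\delta$ about $x$. Fix $j$ so large that $2t_j\le1$ and $\|x_j-x\|+(2t_j)^{1/4}<\delta$.

For each $k$ there is a finite set $F_k\subset(k,\infty)$ with $t_j\le\mu(F_k)<t_j+1/k$. By (3), $x_j+\chi_{F_k}$ lies in our ball for large $k$. The sequence $(\chi_{F_k})$ is bounded in $X$ and weakly null in $H$, so it is weakly null in $X$. Hence $b(x_j+\chi_{F_k})\to b(x_j)$, which contradicts the badness of $(x_j,t_j)$. ∎

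To finish the proof of Theorem 2, suppose that $X$ has an equivalent polyhedral norm $|\cdot|$. By Fonf's theorem [8], a separable polyhedral space has a countable boundary. That is, there are $f_j\in X^*$ with $|x|=\max_j|f_j(x)|$ for every $x$, the maximum being attained. Put
$$N(x)=\sup_j(1+1/j)|f_j(x)|.$$
For $x\ne0$ we have $N(x)>|x|$. Hence, near $x$, the norm $N$ is the maximum of finitely many of these terms, and so is weakly continuous there. The function $b=\min\{1,\max\{0,2-N\}\}$ now satisfies the hypotheses of Lemma 7, although $b(0)=1$. So $X$ has no equivalent polyhedral norm, and Lemmas 5 and 6 supply the remaining assertions of the theorem.

## Remarks

For $\mathcal K(\ell_2)$ no structure theory is needed. If $P_n$ are the coordinate projections, the computation in Lemma 3 shows that Proposition 1 applies directly to the norm
$$\max_n\big(\|P_nTP_n\|+\eta\|P_nT-TP_n\|\big).$$

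On the space of Theorem 2, the polynomial $\|x\|_2^2$ is not weakly sequentially continuous, as the vectors $\chi_{F_k}$ in Lemma 7 show. The existence of some such polynomial is forced by the result of [14] quoted in the Introduction. We do not know whether a space with the properties in Theorem 2 can have a symmetric basis.

## References

1. T. Bice and P. Koszmider, *A note on the Akemann–Doner and Farah–Wofsey constructions*, Proc. Amer. Math. Soc. 145 (2017).
2. K. R. Davidson, *C\*-Algebras by Example*, Amer. Math. Soc., 1996.
3. W. J. Davis, T. Figiel, W. B. Johnson and A. Pełczyński, *Factoring weakly compact operators*, J. Funct. Anal. 17 (1974).
4. R. Deville, *Geometrical implications of the existence of very smooth bump functions in Banach spaces*, Israel J. Math. 67 (1989).
5. R. Deville, V. Fonf and P. Hájek, *Analytic and $C^k$ approximations of norms in separable Banach spaces*, Studia Math. 120 (1996).
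6. R. Deville, V. Fonf and P. Hájek, *Analytic and polyhedral approximation of convex bodies in separable polyhedral Banach spaces*, Israel J. Math. 105 (1998).
7. R. Deville, G. Godefroy and V. Zizler, *Smoothness and Renormings in Banach Spaces*, Longman, 1993.
8. V. P. Fonf, *Polyhedral Banach spaces*, Math. Notes 30 (1981).
9. S. Ghasemi and P. Koszmider, *Noncommutative Cantor–Bendixson derivatives and scattered C\*-algebras*, Topology Appl. 240 (2018); arXiv:1611.00221.
10. A. J. Guirao, V. Montesinos and V. Zizler, *Open Problems in the Geometry and Analysis of Banach Spaces*, Springer, 2016.
11. P. Hájek, *Analytic renormings of $C(K)$ spaces*, Serdica Math. J. 22 (1996).
12. P. Hájek and R. Haydon, *Smooth norms and approximation in Banach spaces of the type $C(K)$*, Q. J. Math. 58 (2007).
13. P. Hájek and M. Johanis, *Smooth Analysis in Banach Spaces*, De Gruyter, 2014.
14. P. Hájek and S. Troyanski, *Analytic norms in Orlicz spaces*, Proc. Amer. Math. Soc. 129 (2001).
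15. H. E. Jensen, *Scattered C\*-algebras*, Math. Scand. 41 (1977); part II, ibid. 43 (1978).
16. D. H. Leung, *Some isomorphically polyhedral Orlicz sequence spaces*, Israel J. Math. 87 (1994).
17. H. Lin, *The structure of quasi-multipliers of C\*-algebras*, Trans. Amer. Math. Soc. 315 (1989).
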